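\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\frg}{\mathfrak g}
\newcommand{\frtg}{\tilde{\mathfrak g}}
\newcommand{\frs}{\mathfrak s}
\newcommand{\frd}{\mathfrak d}
\newcommand{\frt}{\mathfrak t}
\newcommand{\frm}{\mathfrak m}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\frgl}{\mathfrak{gl}}
\newcommand{\frsp}{\mathfrak{sp}}
\newcommand{\frso}{\mathfrak{so}}
\newcommand{\frpsl}{\mathfrak{psl}}
\newcommand{\frosp}{\mathfrak{osp}}
\newcommand{\frel}{\mathfrak{el}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
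\DeclareMathOperator{\inder}{inder}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\newcommand{\step}[1]{\smallskip\noindent\textbf{(#1)}}

\begin{document}

\title[Simple triple systems in prime characteristic]
{Simple orthogonal and null symplectic triple systems in prime characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 17B50; Secondary 17A40, 17B60, 17B25}

\keywords{Simple, Lie superalgebra, orthogonal triple system, symplectic
triple system, characteristic 3}

\begin{abstract}
The simple orthogonal triple systems are classified over algebraically closed
fields of any characteristic $p\geq 3$. Those with no analogue in
characteristic $0$ exist only for $p=3$, and have dimension $13$, $16$ or $25$.
The simple null symplectic triple systems in characteristic $3$, conjectured by
Elduque to be two dimensional, are classified too: there is exactly one of
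dimension $3^n-1$ for each $n\geq 1$, and no other. This determines all the
simple Lie superalgebras built from these systems.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a two dimensional symplectic space. An orthogonal triple system $T$,
with Lie algebra of inner derivations $\inder(T)$, gives a Lie superalgebra
\begin{equation}\label{eq:g}
\frg(T)=\bigl(\frsp(V)\oplus\inder(T)\bigr)\oplus(V\otimes T).
\end{equation}
In characteristic $3$ a symplectic triple system, even a \emph{null} one (that
is, with zero bilinear form), gives a Lie superalgebra
\begin{equation}\label{eq:gt}
\frtg(T)=\inder(T)\oplus T.
\end{equation}
Elduque \cite[Theorems 3.2 and 4.23]{Eld06} obtained new simple Lie
superalgebras of characteristic $3$ from these constructions. To know everything
that they produce, the simple triple systems must be classified. This was
available for symplectic triple systems with nonzero form, through the work of
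Brown \cite{Brown} in characteristic $3$. Two other cases, left open in
\cite{Eld06}, will be settled here.

The first is that of the orthogonal triple systems. Their classification in
characteristic $0$ \cite{EKO} rests on Kac's list of simple Lie superalgebras,
and no such list is known in prime characteristic. In characteristic $3$,
additional systems of dimension $13$ and $25$ were found in \cite{Eld06}, and one
of dimension $16$ in \cite{Eld09}. The latter is attached to the superalgebra
$\frel(5;3)$ in the classification by Bouarroudj, Grozman and Leites \cite{BGL}.
That classification assumes a Cartan matrix, which $\frg(T)$ is not known in
advance to have. It will be proved, with no extra hypothesis, that there are no
further simple orthogonal triple systems in any characteristic $p\geq3$
(Theorem \ref{th:OTS}).

The second is that of the null symplectic triple systems. There are no simple
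ones in characteristic $\neq 2,3$ \cite[Theorem 3.9]{Eld06} (see also
\cite{Poj} for characteristic $0$), and \cite[Conjecture 3.15]{Eld06} asserts
that in characteristic $3$ they all have dimension two. This is false: the
derivatives in a divided power algebra in one variable, with $[fgh]=(fgh)'$, give
simple systems of dimension $3^n-1$. These examples are implicit in known
algebras (see \cite{BMP,Smet} and Remark \ref{re:known}). The main point is
that they are the only ones (Theorem \ref{th:null}).

The null \emph{orthogonal} triple systems, which are the ternary Filippov
algebras, are not classified here.

\smallskip

\emph{The ground field $k$ will always be algebraically closed of characteristic
$p\geq 3$, and all triple systems and Lie (super)algebras will be finite
dimensional.}

\smallskip

Section \ref{se:weights} shows that the weights of a simple orthogonal triple
system have multiplicity one, and that root vectors can be exponentiated. In
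Section \ref{se:OTS} this reduces the classification to a question on root
systems. Section \ref{se:null}, which is independent of the previous two, deals
with null symplectic triple systems. The consequences for Lie superalgebras are
collected in Section \ref{se:super}.

\section{Weights of orthogonal triple systems}\label{se:weights}

\begin{definition}
An \emph{orthogonal triple system} is a vector space $T$ with a nonzero symmetric
bilinear form $(.|.)$ and a trilinear product $[xyz]=d_{x,y}z$ such that
\[
[xxy]=0,\qquad [xyy]=(x|y)y-(y|y)x,
\]
and each $d_{x,y}$ is a derivation of the product which is skew relative to the
form. The span of the $d_{x,y}$ is $\inder(T)$.
\end{definition}

If $\dim T\geq2$, then $T$ is simple if and only if the form is nondegenerate
\cite[Proposition 4.4]{Eld06}. Let $T$ be such a simple system. With
$\sigma_{x,y}z=(x|z)y-(y|z)x$, the form
\[
\Phi(x,y,z,t)=([xyz]-\sigma_{x,y}z\,|\,t)
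\]
is alternating and determines the product. In particular,
\begin{equation}\label{eq:pair}
(d_{x,y}z|t)=(d_{z,t}x|y).
\end{equation}

Let $\frd$ be the Lie algebra of the elements of $\frso(T)$ that annihilate
$\Phi$. It consists of derivations, contains $\frs=\inder(T)$, and is closed
under Jordan decomposition. Fix a maximal commutative subalgebra $\frt$ of $\frd$
consisting of semisimple operators, and write $T=\bigoplus T_\alpha$ and
$\frd=\bigoplus\frd_\gamma$ for the weight decompositions. Let $\Omega$ be the
set of nonzero weights of $T$ and $m(\alpha)=\dim T_\alpha$. The space $T_\alpha$
is paired with $T_{-\alpha}$ and orthogonal to the other weight spaces.

By maximality, the semisimple part $h_s$ of any $h\in\frd_0$ lies in $\frt$. Put
$\gamma(h)=\gamma(h_s)$ for $\gamma\in\frt^*$. This is the only eigenvalue of $h$
on $T_\gamma$, and of $\ad h$ on $\frd_\gamma$. For $\alpha\in\Omega$,
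$u\in T_\alpha$ and $v\in T_{-\alpha}$, put $h_{u,v}=d_{v,u}\in\frd_0$. Then
$h_{u,v}u=(u|v)u$, so $\alpha(h_{u,v})=(u|v)$.

The next lemma adapts to triple systems the familiar argument with odd isotropic
roots of Lie superalgebras (compare \cite{Ser}).

\begin{lemma}\label{le:count}
Let $\alpha\in\Omega$, $u\in T_\alpha$ and $v\in T_{-\alpha}$ with $(u|v)=1$. Put
$h=h_{u,v}$, $W=(ku+kv)^\perp$ and $W_\beta=W\cap T_\beta$. For $x\in W$,
\begin{equation}\label{eq:dux}
d_{u,x}u=0=d_{v,x}v,\qquad d_{u,x}v=(1+h)x,\qquad d_{v,x}u=(1-h)x.
\end{equation}
If $\gamma(h)\neq0$, then $(x,y)\mapsto d_{u,x}+d_{v,y}$ is a bijection from
$W_{\gamma-\alpha}\oplus W_{\gamma+\alpha}$ onto $\frd_\gamma$.
\end{lemma}
\begin{proof}
The formulas hold because $\Phi$ is alternating. They give injectivity, since
$1\pm h$ has the only eigenvalue $\pm\gamma(h)$ on $W_{\gamma\mp\alpha}$. If
$D\in\frd_\gamma$, then $Du,Dv\in W$, because $D$ is skew and $\gamma\neq0$, and
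$[D,h]=d_{Dv,u}+d_{v,Du}$. As $\ad h$ is bijective on $\frd_\gamma$, the map is
onto.
\end{proof}

\begin{proposition}\label{pr:mult}
All the weights of $T$ have multiplicity one.
\end{proposition}
\begin{proof}
\textbf{(i)} $m(0)\leq1$. Otherwise $T_0$ contains isotropic vectors $u,v$ with
$(u|v)=1$, and $d_{v,u}\in\frd_0$ has the eigenvalue $1$ on $T_0$.

\step{ii} $m(\alpha)\leq3$ for $\alpha\in\Omega$. Suppose $m=m(\alpha)\geq2$.
Lemma \ref{le:count} gives $\dim\frd_{2\alpha}=m-1+m(3\alpha)$, and shows that
$d_{u,u'}\neq0$ for independent $u,u'\in T_\alpha$ (take $v$ orthogonal to $u'$).
So the kernel of $\Lambda^2T_\alpha\to\frd_{2\alpha}$ contains no nonzero
decomposable element. These elements form a projective variety of dimension
$2m-4$, whence $\dim\frd_{2\alpha}\geq2m-3$ and $m\leq m(3\alpha)+2$. This
suffices unless $3\alpha\in\Omega$.

In that case $p\geq5$. For $j\in\mathbb F_p$, put $g(j)=m(j\alpha)-1$ if
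$j\in\{\pm1,\pm3\}$ and $g(j)=m(j\alpha)$ otherwise. Computing
$\dim\frd_{j\alpha}$ by Lemma \ref{le:count}, first with $\alpha$ and then with
$3\alpha$, gives
\[
g(j-1)+g(j+1)=g(j-3)+g(j+3)
\]
for $j\neq0$. Summing over $j$ shows that it holds for $j=0$ too. Thus the
integer $g(j+1)-g(j-1)$ is invariant under $j\mapsto j+4$, hence constant, and
hence zero. So $g$ is constant and $m=1+m(0)\leq2$.

\step{iii} $h_{u,v}$ acts on $T_\alpha$ as the scalar $(u|v)$. Consider
\[
N(u,u';v,v')=(h_{u,v}u'|v')-(u|v)(u'|v'),\qquad
u,u'\in T_\alpha,\ v,v'\in T_{-\alpha}.
\]
It is alternating in $u,u'$ and so, by \eqref{eq:pair}, also in $v,v'$. Let
$N_{ij}^{rs}$ be its components in dual bases. Since $h_{u,v}-(u|v)$ is nilpotent
on $T_\alpha$, we have $\sum_jN_{ij}^{rj}=0$ for all $i,r$. With at most three
indices and $p\neq2$, these equations force $N=0$.

It follows that the span $K_\alpha$ of the $h_{u,v}$ acts by opposite scalars on
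$T_\alpha$ and $T_{-\alpha}$, and is therefore commutative. So any
$\mu\in\frt^*$ is linear on $K_\alpha$, and we may define
$c^\alpha_\mu\in\End(T_\alpha)$ by $(c^\alpha_\mu u|v)=\mu(h_{u,v})$. It is
linear in $\mu$, and $c^\alpha_\alpha=1$.

\step{iv} For $\alpha,\lambda\in\Omega$, the operators $c^\alpha_\lambda$ and
$c^\lambda_\alpha$ have a single eigenvalue, the same for both. It will be
denoted by $(\alpha,\lambda)$. Indeed, take a common eigenvector $x\in T_\lambda$
of $K_\alpha$, and $y\in T_{-\lambda}$ with $(x|y)=1$. Then
$\lambda(h_{u,v})=(h_{u,v}x|y)=(h_{x,y}u|v)$. So $c^\alpha_\lambda$ is the
restriction of $h_{x,y}$, and its only eigenvalue is
$\alpha(h_{x,y})=(c^\lambda_\alpha x|y)$. By symmetry, $c^\lambda_\alpha$ is the
restriction of an element of $K_\alpha$. Hence $x$ is an eigenvector for it, with
eigenvalue $(c^\lambda_\alpha x|y)$.

\step{v} Suppose $m(\alpha)\geq2$ and that there is
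$\lambda\in\Omega\setminus\{\pm\alpha\}$. Changing the sign of $\lambda$, we may
assume $t=(\alpha,\lambda)\neq-1$. Put $\mu=\lambda+2\alpha$. If $\mu=0$, then
$-2=t=-\frac12$, so $p=3$ and $\lambda=\alpha$, which is false. If
$\mu\in\Omega$, then $(\alpha,\mu)=t+2$, and comparing
$c^\lambda_\mu=1+2c^\lambda_\alpha$ with $c^\mu_\lambda=1-2c^\mu_\alpha$ gives
$1+2t=1-2(t+2)$, that is, $t=-1$. Hence $T_\mu=0$.

For any $0\neq u\in T_\alpha$ there is $v$ with $(u|v)=1$ and
$(\alpha+\lambda)(h_{u,v})=((1+c^\alpha_\lambda)u|v)\neq0$. By Lemma
\ref{le:count}, $x\mapsto d_{u,x}$ is then a bijection
$T_\lambda\to\frd_{\alpha+\lambda}$. But its determinant is a homogeneous
polynomial in $u$ of positive degree, and has a nontrivial zero. This is a
contradiction.

\step{vi} Finally, suppose $m(\alpha)\geq2$ and $\Omega=\{\pm\alpha\}$. Let
$\frsl(T_\alpha)$ act dually on $T_{-\alpha}$ and trivially on $T_0$. The
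component of $\Phi$ on $\Lambda^2T_\alpha\otimes\Lambda^2T_{-\alpha}$ is
invariant by (iii). The only other possible components, for $p=3$ and
$m(\alpha)=3$, are on $\Lambda^3T_{\pm\alpha}\otimes T_0$, and they are invariant
too. So $\frsl(T_\alpha)\subseteq\frd_0$. It contains semisimple elements which
are not scalar on $T_\alpha$, against the maximality of $\frt$.
\end{proof}

Choose $u_\alpha\in T_\alpha$ with $(u_\alpha|u_{-\alpha})=1$ for every weight
$\alpha$, including $0$ if $T_0\neq0$. Now $\frd_0=\frt$, so
$h_\alpha=d_{u_{-\alpha},u_\alpha}\in\frt$, and
$(\alpha,\beta)=\beta(h_\alpha)=\alpha(h_\beta)$. Since $\Omega$ spans $\frt^*$,
these extend to a linear map $\gamma\mapsto h_\gamma$ and a symmetric bilinear
form $(\gamma,\delta)=\delta(h_\gamma)$ on $\frt^*$, with
\[
(\alpha,\alpha)=1\qquad\text{for all }\alpha\in\Omega.
\]
Let $R$ be the radical of this form, and
$\Delta=\{\gamma\notin R:\frd_\gamma\neq0\}$.

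\begin{lemma}\label{le:roots}
\textup{(a)} If $\gamma\in\Delta$, then $(\gamma,\gamma)\neq0$, the space
$\frd_\gamma=\frs_\gamma$ has dimension one, and each $\alpha\in\Omega$ satisfies
exactly one of the following conditions, which define an integer
$n_\gamma(\alpha)$:
\[
\begin{array}{ll}
(\gamma,\alpha)=0, & n_\gamma(\alpha)=0;\\
\gamma\mp\alpha\in\Omega\setminus\{\pm\alpha\}, & n_\gamma(\alpha)=\pm1;\\
T_0\neq0\text{ and }\gamma=\pm\alpha, & n_\gamma(\alpha)=\pm2.
\end{array}
\]
In $k$ one has $n_\gamma(\alpha)=2(\alpha,\gamma)/(\gamma,\gamma)$.

\textup{(b)} For $\alpha,\beta\in\Omega$ with $\beta\neq\pm\alpha$, one has
$\alpha+\beta\in\Delta$ if and only if $(\alpha,\beta)\neq-1$, and then
$d_{u_\alpha,u_\beta}\neq0$. If $T_0\neq0$, then $\Omega\subseteq\Delta$ and
$d_{u_0,u_\alpha}u_0=u_\alpha$.
\end{lemma}
\begin{proof}
Let $(\gamma,\alpha)\neq0$ and apply Lemma \ref{le:count}. If
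$\gamma\mp\alpha\in\Omega$, then $(\gamma,\gamma)=\pm2(\gamma,\alpha)$, so this
cannot hold for both signs. If $\gamma=\pm\alpha$ and $2\gamma\in\Omega$, then
$4=1$, so $2\gamma=-\gamma$ and $W_{2\gamma}=0$. Thus exactly one of
$W_{\gamma\mp\alpha}$ is nonzero, and (a) follows. Part (b) follows from
\eqref{eq:dux} and $(\alpha+\beta,\alpha+\beta)=2+2(\alpha,\beta)$.
\end{proof}

Put $n_\gamma(0)=0$, and let $s_\gamma$ be the reflection of $\frt^*$ in
$\gamma\in\Delta$.

\begin{proposition}\label{pr:SL2}
For each $\gamma\in\Delta$ there is a homomorphism of algebraic groups
$\varphi_\gamma:SL_2(k)\to\Aut(T)$ whose differential takes the two root spaces
onto $\frs_{\pm\gamma}$, and such that $\operatorname{diag}(t,t^{-1})$ multiplies
$u_\alpha$ by $t^{n_\gamma(\alpha)}$. In particular, $s_\gamma\Omega=\Omega$, and
$\Phi(u_{\alpha_1},\dots,u_{\alpha_4})\neq0$ implies
$\sum n_\gamma(\alpha_i)=0$ in $\mathbb Z$.
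\end{proposition}
\begin{proof}
The space $\frs_\gamma$ is spanned by some $e=d_{u_\alpha,u_\beta}$, with
$\alpha\in\Omega$ and $\beta$ a weight, and $-\gamma\in\Delta$ by Lemma
\ref{le:roots}(b). Take $0\neq f\in\frs_{-\gamma}$. By \eqref{eq:dux},
$fu_\alpha=cu_{-\beta}$ with $c\neq0$. Then $fu_\beta=-cu_{-\alpha}$ and
$[f,e]=c(h_\alpha+h_\beta)=ch_\gamma$. Rescale $f$ so that
$[e,f]=2h_\gamma/(\gamma,\gamma)$.

By Lemmas \ref{le:count} and \ref{le:roots}, $T$ is a direct sum of the following
modules for this copy of $\frsl_2$: trivial ones; copies of the natural module
$V$, spanned by $u_\lambda$ and $u_{\lambda-\gamma}$ with $n_\gamma(\lambda)=1$;
and, if $\gamma\in\Omega$, one copy of $S^2V$, spanned by
$u_\gamma,u_0,u_{-\gamma}$. So the action comes from one of $SL_2(k)$. It must
be shown that $SL_2(k)$ fixes $(.|.)$ and $\Phi$.

The weights of its diagonal torus on $\Lambda^4T$ lie between $-5$ and $5$. As
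$[e,f]$ kills $\Phi$, only weights divisible by $p$ occur in $\Phi$, so they are
$0$ or odd. The part of $\Lambda^4T$ of odd weight is a quotient of a sum of
copies of $V^{\otimes5}$, because $V\otimes V=k\oplus S^2V$. In $V^{\otimes5}$
the operator $e$ maps the space of weight $3$ onto that of weight $5$. It also
maps the space of weight $1$ onto that of weight $3$, since the image contains
the sum of any two different basic tensors of weight $3$. The same holds for $f$
and negative weights. Hence $V^{\otimes5}$ has no nonzero invariant linear form,
and $\Phi$ has weight $0$.

A root subgroup acts as $\sum t^re^{(r)}$, where $e^{(r)}$ shifts weights by $2r$
and $e^{(r)}=e^r/r!$ for $r\leq2$. So $e^{(r)}\Phi=0$ for all $r>0$, and likewise
for $f$. The same argument applies to $(.|.)$, which has weight $0$.
\end{proof}

\section{The simple orthogonal triple systems}\label{se:OTS}

The known simple systems are displayed in Table \ref{ta}. The first six types are
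those of \cite[Theorem 4.7]{Eld06}, which make sense in characteristic $p$ as
explained before \cite[Examples 4.20]{Eld06}. The orthogonal type is given by
$\Phi=0$, and the D$_\mu$-types by the nonzero alternating $4$-linear forms
$\Phi$ on a four dimensional space. The systems of Jordan type
\cite[Examples 4.20]{Eld06} are defined on $J_0/k1$, where $J_0$ is the space of
trace zero elements in the Jordan algebra $J$ of hermitian $3\times3$ matrices
over the quaternions or the octonions. The last system \cite[\S3]{Eld09} is the
sixteen dimensional Peirce subsystem of the octonionic one.

\begin{table}[ht]
\begin{tabular}{lllll}
Type & $p$ & $\dim T$ & $\inder(T)$ & $\frg(T)$\\ \hline
orthogonal & any & $n\geq2$ & $\frso_n$ & $\frosp(n|2)$\\
unitarian & any & $2m\geq6$ & $\frgl_m$ or $\frsl_m$ & $\frpsl(m|2)$\\
symplectic & any & $4m\geq8$ & $\frsl_2\oplus\frsp_{2m}$ & $\frosp(4|2m)$\\
D$_\mu$ & any & $4$ & $\frso_4$ or $\frsl_2$ & $D(2,1;a)$ or $\frpsl(2|2)$\\
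G & $>3$ & $7$ & $G_2$ & $G(3)$\\
  & $3$ & $7$ & $\frpsl_3$ & dimension $10+14$\\
F & $>3$ & $8$ & $\frso_7$ & $F(4)$\\
Jordan & $3$ & $13$ & $\frsp_6$ & dimension $24+26$\\
  & $3$ & $25$ & $F_4$ & dimension $55+50$\\
Peirce & $3$ & $16$ & $\frso_9$ & $\frel(5;3)$, dimension $39+32$
\end{tabular}
\medskip
\caption{The simple orthogonal triple systems}\label{ta}
\end{table}

\begin{theorem}\label{th:OTS}
Over an algebraically closed field of characteristic $p\geq3$, any simple
orthogonal triple system of dimension at least $2$ is isomorphic to one of those
in Table \ref{ta}.
\end{theorem}

There is nothing to prove if $\dim T\leq4$, so assume $\dim T\geq5$ and keep the
notation of Section \ref{se:weights}. A degenerate case is treated first.

\begin{lemma}\label{le:radical}
If $\alpha-\beta\in R$ for two different $\alpha,\beta\in\Omega$, then $p=3$ and
$\dim T=7$. Up to isomorphism, there is at most one such system.
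\end{lemma}
\begin{proof}
Note that $(\alpha,\beta)=1$. If $\Omega=\{\pm\alpha,\pm\beta\}$, then
$T_0\neq0$, so $s_\alpha\beta=\beta-2\alpha$ lies in $\Omega$. It must be
$-\alpha$ or $-\beta$, and both give $\alpha=\beta$. Hence there is
$\lambda\in\Omega\setminus\{\pm\alpha,\pm\beta\}$, and we may assume
$(\lambda,\alpha)\neq-1$. Then
\[
\beta'=s_{\beta+\lambda}s_{\alpha+\lambda}\beta=2\beta-\alpha\in\Omega,
\]
and $2\beta=\alpha+\beta'\in\Delta$. Apply Lemma \ref{le:roots}(a) to $2\beta$
and $\beta$. As $(3\beta,3\beta)=9\neq1$, it forces $T_0\neq0$ and
$2\beta=-\beta$. So $p=3$ and $\alpha+\beta+\beta'=0$. Both
$d_{u_\alpha,u_\beta}$ and $d_{u_0,u_{-\beta'}}$ span $\frs_{-\beta'}$, whence
$c=\Phi(u_\alpha,u_\beta,u_{\beta'},u_0)\neq0$.

Suppose there is $\lambda\in\Omega\setminus\{\pm\alpha,\pm\beta,\pm\beta'\}$,
with the sign chosen so that $\gamma=\alpha+\lambda\in\Delta$. The integers
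$n_\gamma(\alpha),n_\gamma(\beta),n_\gamma(\beta')$ are congruent to $1$ modulo
$3$, and have sum $0$ by Proposition \ref{pr:SL2}. So one of them is $-2$, that
is, $\gamma\in\{-\alpha,-\beta,-\beta'\}$. Then
$\lambda\in\{\alpha,\beta',\beta\}$, a contradiction. Thus $\dim T=7$.

Four different weights with sum zero are either two opposite pairs, on which
$\Phi$ is determined by the form on $\frt^*$, or $\pm(\alpha,\beta,\beta',0)$.
Put $c'=\Phi(u_{-\alpha},u_{-\beta},u_{-\beta'},u_0)$. Applying
$d_{u_\alpha,u_\beta}=-c\,d_{u_0,u_{-\beta'}}$ to $u_{-\alpha}$ and using
\eqref{eq:dux} determines $cc'$. Rescaling $u_{\pm\alpha}$ makes $c=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:OTS}]
Assume now that no two different weights are congruent modulo $R$. Then, for
$\beta\neq\pm\alpha$ in $\Omega$,
\begin{equation}\label{eq:zero}
d_{u_\alpha,u_\beta}=0\quad\text{if }\alpha+\beta\notin\Delta.
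\end{equation}
Moreover, by Lemma \ref{le:roots}(b),
\begin{equation}\label{eq:star}
\text{at least one of $\alpha+\beta$ and $\alpha-\beta$ lies in $\Delta$.}
\end{equation}
Since $s_{\alpha+\beta}\alpha=-\beta$, the group $\cW$ generated by the
$s_\gamma$ is either transitive on $\Omega$, or has two orbits $\pm\Omega^+$.

\step{i} \emph{Two orbits.} Here $T_0=0$, as otherwise $s_\alpha\alpha=-\alpha$.
So $T=U\oplus U^*$, where $U$ is spanned by the $u_\alpha$ with
$\alpha\in\Omega^+$, and $U^*$ by the others. Both subspaces are totally
isotropic, and $d_{U,U}=0=d_{U^*,U^*}$ by \eqref{eq:zero}. Among any four basis
vectors, two lie in the same subspace, so these conditions determine $\Phi$.
Hence there is at most one such system in each even dimension.

\step{ii} \emph{One orbit: the group.} Let $G$ be the closed connected subgroup
of $\Aut(T)$ generated by the images of the $\varphi_\gamma$. As
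$-\alpha\in\cW\alpha$ for $\alpha\in\Omega$, the set $\Delta$ spans $\frt^*$. So
the functions $n_\gamma$ separate the weights, and any $G$-submodule of $T$ is
spanned by some of the $u_\alpha$. By transitivity, and because $u_0$ lies in a
copy of $S^2V$ when it exists, $T$ is irreducible. Hence $G$ is reductive and,
being perfect, semisimple.

Take a maximal torus of $G$ containing the images of the diagonal tori. It is
diagonal in the basis $\{u_\alpha\}$, so it normalizes each $\frs_\gamma$. Thus
each $\gamma\in\Delta$ gives a root of $G$, whose coroot takes the value
$n_\gamma(\alpha)$ on $u_\alpha$. Conversely, a root vector of $G$ lies in $\frd$
and has a nonzero entry from some $u_\alpha$ to some $u_\beta\neq u_\alpha$. Then
$\beta-\alpha\in\Delta$, and it gives the same root. So $\Delta$ is identified
with the root system of $G$, and $\Omega$ with an orbit of its Weyl group $\cW$.
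For $\beta\neq\pm\alpha$ in $\Omega$, the condition $\alpha+\beta\in\Delta$ is
the same in $\frt^*$ as in the character group: in both it says that
$s_\gamma\alpha=-\beta$ for some $\gamma$ with $n_\gamma(\alpha)=1$.

\step{iii} \emph{One orbit and $T_0\neq0$.} The elements $d_{u_0,u_\alpha}$ show
that $\Omega$ consists of roots of $G$. So $G$ is simple. Since
$|n_\gamma(\alpha)|\leq1$ for $\gamma\neq\pm\alpha$, $\Omega$ is the set of all
short roots, and $(\alpha,\beta)=\frac12n_\beta(\alpha)$ on it. By
\eqref{eq:star}, the sum of two perpendicular short roots is a root. As
$\dim T\geq5$, this leaves the types $B_n$ ($n\geq2$), $A_2$, $G_2$, $C_3$ and
$F_4$.

In the last four types there are $\alpha,\beta\in\Omega$ with
$n_\beta(\alpha)=1$, and Lemma \ref{le:roots}(b) says that $\alpha+\beta$ is a
root if and only if $p\neq3$. So $p\neq3$ for $G_2$, and $p=3$ for $A_2$, $C_3$
and $F_4$. For $A_2$ one gets $\alpha+\beta\in R$, which has been excluded. There
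remain
\[
B_n\ (\dim T=2n+1),\quad G_2\ (7,\ p\neq3),\quad
C_3\ (13,\ p=3),\quad F_4\ (25,\ p=3).
\]

\step{iv} \emph{One orbit, $T_0=0$ and $G$ simple.} Now $T$ is a self-dual
minuscule module. Such a module is the reduction of the corresponding one in
characteristic $0$, so its invariant bilinear form, which is unique up to scalars,
has the same symmetry. The list \cite[Ch.~VIII, \S7]{Bou} is:
\begin{itemize}
\item the natural module for $D_n$ (symmetric) or $C_n$ (alternating);
\item $\Lambda^m$ for $A_{2m-1}$, symmetric if and only if $m$ is even;
\item the spin module for $B_n$, symmetric if and only if $n\equiv0,3\pmod4$;
\item a half-spin module for $D_n$, $n$ even, symmetric if and only if $4\mid n$;
\item the $56$-dimensional module for $E_7$ (alternating).
\end{itemize}
Condition \eqref{eq:star} forces $m\leq3$, $n\leq5$ and $n\leq6$ in the second,
third and fourth items respectively. Using $A_3=D_3$ and triality, we are left
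with the natural module for $D_n$ ($n\geq3$) and the spin modules for $B_3$ and
$B_4$.

In a spin module the weights are $\frac12\sum\pm\epsilon_i$, where the short
roots $\epsilon_i$ are orthogonal and of equal norm in $\frt^*$. From
$(\alpha,\alpha)=1$ we get $n\neq0$ in $k$, and $(\alpha,\beta)=1-2j/n$ if
$\alpha$ and $\beta$ differ in $j$ signs. So $p\neq3$ for $B_3$. For $B_4$ and
$j=1$, the sum $\alpha+\beta$ is not a root, so $\frac12=-1$ and $p=3$. For the
natural module of $D_n$, the roots $\alpha\pm\beta$ are conjugate, so
$(\alpha,\beta)=0$ for $\beta\neq\pm\alpha$.

\step{v} \emph{One orbit, $T_0=0$ and $G$ not simple.} Any partition of the simple
factors into two sets gives $T=T_1\otimes T_2$, with self-dual minuscule factors.
If both had dimension $>2$, there would be weights $\alpha_i$ and
$\beta_i\neq\pm\alpha_i$ of $T_i$, and $\alpha_1+\alpha_2$, $\beta_1+\beta_2$
would violate \eqref{eq:star}. So $G$ has at most three simple factors. With
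three, $T=V^{\otimes3}$ would carry an alternating form.

Hence $T=V\otimes T_2$, where $T_2$ is one of the modules listed in (iv), with
alternating form and dimension $>2$. By \eqref{eq:star}, both
$\alpha_2\pm\beta_2$ are roots whenever $\beta_2\neq\pm\alpha_2$. This leaves
only the natural module for $C_m$, $m\geq2$. The weights of $T$ are
$\pm\epsilon\pm\delta_i$, where $\epsilon$ and the $\delta_i$ are orthogonal in
$\frt^*$. The sum of $\epsilon+\delta_1$ and $\epsilon+\delta_2$ is not a root,
so $(\epsilon,\epsilon)=-1$ and $(\delta_i,\delta_i)=2$.

\step{vi} \emph{Conclusion.} In each case of (iii)--(v), $T$ is determined as a
module for the simply connected cover of $G$, and so are the scalars
$(\alpha,\beta)$. By Schur's Lemma, a module isomorphism between two systems of
the same case can be scaled to an isometry. It then preserves the products.
Indeed, $h_\alpha$ is diagonal with entries $(\alpha,\beta)$. For
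$\beta\neq\pm\alpha$, the operator $d_{u_\alpha,u_\beta}$ is zero if
$\alpha+\beta$ is not a root, and otherwise it is the root vector taking
$u_{-\alpha}$ to $(1+(\alpha,\beta))u_\beta$. Finally, $d_{u_0,u_\alpha}$ is the
root vector taking $u_0$ to $u_\alpha$.

Together with (i) and Lemma \ref{le:radical}, this bounds the number of
isomorphism classes in dimension $n\geq5$. There is at most one from the natural
module for $B$ or $D$, one more if $n$ is even, one more if $4\mid n$, and one
more if $n=7$, or $n=8$ and $p>3$, or $n\in\{13,16,25\}$ and $p=3$. Table
\ref{ta} has exactly this number of systems of dimension $n$, and they are
distinguished by $\dim\inder(T)$. So it contains them all.
\end{proof}

\section{Null symplectic triple systems}\label{se:null}

In this section $p=3$.

\begin{definition}
A \emph{null symplectic triple system} is a vector space $T$ with a symmetric
trilinear product $[xyz]=d_{x,y}z$ such that each $d_{x,y}$ is a derivation. Its
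ideals are the submodules for the span $\frs=\inder(T)$ of the $d_{x,y}$. It is
\emph{simple} if $[TTT]\neq0$ and its only ideals are $0$ and $T$.
\end{definition}

\begin{example}\label{ex:On}
Let $\cO$ be the algebra of formal series $\sum_{i\geq0}a_it^{(i)}$, with
$t^{(i)}t^{(j)}=\binom{i+j}{i}t^{(i+j)}$ and derivation $\partial:f\mapsto f'$,
$t^{(i)}\mapsto t^{(i-1)}$. Define
\begin{equation}\label{eq:fgh}
[fgh]=(fgh)'.
\end{equation}
For $u\in\cO$ put $D_uh=(uh)'$, so that $d_{f,g}=D_{fg}$. Then
\[
[(D_uf)gh]+[f(D_ug)h]+[fg(D_uh)]=\bigl(3u'fgh+u(fgh)'\bigr)'=D_u[fgh].
\]
So \eqref{eq:fgh} satisfies the axioms. For $q=3^n$, $n\geq1$, the $t^{(i)}$ with
$i<q$ span a subalgebra $\cO_n$, and $\cO_n'=\partial\cO_n$ is a subsystem of
dimension $q-1$. It is simple. A nonzero ideal is invariant under
$d_{1,1}=\partial$, so it contains $1$, and hence $(fg)'$ for all
$f,g\in\cO_n'$. The products $fg$ span $\cO_n$, since
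$t^{(1)}t^{(q-2)}=-t^{(q-1)}$.
\end{example}

\begin{theorem}\label{th:null}
Over an algebraically closed field of characteristic $3$, any simple null
symplectic triple system is isomorphic to $\cO_n'$ for a unique $n\geq1$.
\end{theorem}

Let $T$ be simple and write $Q_x=d_{x,x}$. Expanding
$[d_{x,y},Q_x]=-[Q_x,d_{x,y}]$ gives $d_{[xxx],y}=-3d_{x,Q_xy}=0$. So $Q_xx=0$ by
simplicity, and $\dim T\geq2$. Call a linear form $\phi\neq0$ on $T$
\emph{inner} if $\phi([abc])=0$ whenever $\phi(a)=\phi(b)=0$. The theorem will
follow from Propositions \ref{pr:inner}, \ref{pr:square} and \ref{pr:exist}.

\begin{proposition}\label{pr:inner}
If $T$ has an inner linear form, then $T\cong\cO_n'$ for some $n\geq1$.
\end{proposition}
\begin{proof}
\textbf{(i)} Let $\phi$ be inner, take $x$ with $\phi(x)=1$, and put $Q=Q_x$.
Checking on $x$ and on $\ker\phi$, we get
\[
\phi([abc])=\phi(Qa)\phi(b)\phi(c)+\phi(a)\phi(Qb)\phi(c)+\phi(a)\phi(b)\phi(Qc).
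\]
As $Q$ is a derivation, $a\mapsto\sum_i\phi(Q^ia)t^{(i)}$ is a homomorphism
$T\to\cO$. It is injective, takes $x$ to $1$, and intertwines $Q$ with
$\partial$. Let $P$ be the characteristic polynomial of $Q$, of degree
$N=\dim T$. The kernel of $P(\partial)$ has dimension $N$, so we may identify $T$
with it. Note that $P(0)=0$.

\step{ii} Put $F(X)=XP(X)$. View $\cO$ as the dual of $k[X]$, with product dual
to $X\mapsto X+Y$. Then $T$ is the annihilator of the ideal $(P)$. Since
$(fg)'=[1fg]\in T$ for $f,g\in T$, the polynomial $F(X+Y)$ lies in the ideal
$(P(X),P(Y))$. Dividing by these generators, it is a combination of them with
coefficients of degree $\leq1$. Setting $X=0$ or $Y=0$, and comparing the
coefficients of $X^NY$ and $XY^N$, we obtain
\[
F(X+Y)=(X+aY)P(X)+(Y+aX)P(Y),\qquad a=N+1\in\mathbb F_3.
\]
If $a=2$, then $N\geq4$, and $X^{N-1}Y^2$ occurs on the left but not on the
right. If $a=1$, then $P$ is additive, so $P(\partial)$ is a derivation and $T$
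is a subalgebra of $\cO$. Then $[TTT]\subseteq\partial T\neq T$, which is
impossible. Hence $a=0$ and $F$ is additive, of degree $q=3^n$. So
$A=\ker F(\partial)$ is a subalgebra of $\cO$, and $T=\partial A$. The orders of
the nonzero elements of $A$ are exactly $0,\dots,q-1$.

\step{iii} It remains to change the variable, as in the classification of the
generalized Witt algebras \cite{Wil}. Note that $f^3=f(0)^3$ in $\cO$. If
$f(0)=0$, let $\kappa f$ be the series without constant term whose derivative is
$\frac12f^2f'$. For such $f,g$ and $c\in k$,
\[
\kappa(cf)=c^3\kappa f,\qquad
\kappa(f+g)=\kappa f+\kappa g+\tfrac12(f^2g+fg^2),\qquad \kappa(fg)=0.
\]
If $f$ has order $3^i$, then $\kappa f$ has order $3^{i+1}$. Put
$H_0=\frm=\{f\in A:f(0)=0\}$ and $H_j=\{f\in H_{j-1}:\kappa^jf\in A\}$. By
induction, $H_{j-1}$ is a subspace on which $\kappa^j$ is semilinear modulo
$\frm^2$, with values in $\partial^{-1}A$. As $A$ has codimension one in
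$\partial^{-1}A$, $H_j$ is a subspace of codimension $\leq1$ in $H_{j-1}$.

So $H_{n-1}$ misses at most $n-1$ of the orders $1,\dots,q-1$. It misses
$3,9,\dots,3^{n-1}$, because $A$ has no element of order $q$. Hence it contains
some $u$ with $u'(0)=1$. The elements $u_i=\kappa^iu\in A$, $0\leq i<n$, have
order $3^i$. So the monomials $\prod u_i^{j_i}$ with $0\leq j_i\leq2$ form a
basis of $A$, and $u_i^3=0$. The derivation $\bar\partial=(u')^{-1}\partial$ of
$A$ satisfies $\bar\partial u_0=1$ and
$\bar\partial u_{i+1}=\frac12u_i^2\bar\partial u_i$. This presentation depends
only on $n$, so $(A,\bar\partial)\cong(\cO_n,\partial)$. Finally $(u')^3=1$, and
therefore $f\mapsto f/u'$ is an isomorphism from $T$ onto $\bar\partial A$, with
the product $\bar\partial(fgh)$.
\end{proof}

The next proof uses minimal inner ideals, as does that of
\cite[Theorem 3.9]{Eld06}, and Kostrikin's sandwich elements.

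\begin{proposition}\label{pr:square}
If $Q_x^2=0$ for all $x\in T$, then $T$ has an inner linear form.
\end{proposition}
\begin{proof}
Computing $[Q_x,[Q_x,Q_y]]$ in two ways gives $Q_{Q_xy}=-Q_xQ_yQ_x$. So the
elements $w$ with $Q_w=0$ span an ideal. Suppose that it is $T$, and consider the
Lie algebra $\frs\oplus(V\otimes T)$, with
$[u\otimes x,v\otimes y]=\langle u|v\rangle d_{x,y}$
\cite[Proposition 3.6]{Eld06}. It is generated by the elements $v\otimes w$ with
$Q_w=0$, and these satisfy $(\ad(v\otimes w))^2=0$. The set of inner derivations
of square zero is closed under commutators: $A^2=0$ gives $[A,[A,B]]=0$, so
$ABA=0$, and with $B^2=0$ this implies $[A,B]^2=0$. By Jacobson's theorem
\cite[Ch.~II, \S2]{Jac}, a set of nilpotent operators closed under commutators
generates a nilpotent associative algebra. So the Lie algebra is nilpotent,
against $[TTT]=T$. Hence $Q_w\neq0$ for all $w\neq0$.

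Choose $x\neq0$ with $S=Q_xT$ of least dimension. For $0\neq a\in S$, the
operator $Q_a$ kills $\ker Q_x$ and has image in $S$, so it induces a bijection
$T/\ker Q_x\to S$. Its determinant is a homogeneous polynomial on $S$ with no
nontrivial zero. Thus $S=ka$ and $Q_a=\phi(.)a$, with $\phi\neq0$. If
$\phi(y)=0$, then $[Q_a,Q_y]=2d_{Q_ay,y}=0$, that is,
$\phi(Q_yz)a=\phi(z)Q_ya$ for all $z$. So $Q_ya\in ka$, and $Q_ya=0$ since
$Q_y^2=0$. Hence $\phi(Q_yz)=0$, and $\phi$ is inner by linearization.
\end{proof}

Some identities are needed for the remaining case. Given $a_1,\dots,a_5\in T$,
put $m_{ij}=[a_ia_j[a_ra_sa_t]]$, where $\{i,j,r,s,t\}=\{1,\dots,5\}$. The
derivation property reads
\begin{equation}\label{eq:m}
m_{ij}=m_{rs}+m_{rt}+m_{st}.
\end{equation}
Put $P_1=m_{12}+m_{34}$, $P_2=m_{13}+m_{24}$ and $P_3=m_{14}+m_{23}$. Expanding
$m_{35}$ and $m_{45}$ in $m_{12}=m_{34}+m_{35}+m_{45}$ gives $P_1+P_2+P_3=0$. So
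we may define
\[
\Theta(a_1,\dots,a_5)=P_1-P_2=P_2-P_3=P_3-P_1.
\]
This is alternating in $a_1,\dots,a_4$. By \eqref{eq:m},
$m_{12}+m_{35}-m_{13}-m_{25}=P_2-P_1$, so $\Theta$ is alternating in all five
arguments.

Fix $x$ and write $Q=Q_x$ and $a\cdot b=[xab]$. Then $Q$ is a derivation of this
product. Since $d_{x,b}$ is a derivation of $T$, we have
$b\cdot(a\cdot c)-a\cdot(b\cdot c)-c\cdot(a\cdot b)=[a(Qb)c]$. Adding the
identity with $b$ and $c$ interchanged gives
\begin{equation}\label{eq:dot}
a\cdot(b\cdot c)=[a(Qb)c]+[ab(Qc)].
\end{equation}
Define an anticommutative product by
\[
y*_xz=y\cdot Qz-Qy\cdot z,\qquad\text{so that}\quad x*_xz=Q^2z.
\]
It is cubic in $x$. The part of $y*_{x+w}z$ that is linear in $w$ is
\[
[wy(Qz)]-[w(Qy)z]+2y\cdot(w\cdot z)-2z\cdot(w\cdot y),
\]
which vanishes by \eqref{eq:dot}. This has two consequences. First,
$*_{cx+w}=c^3*_x+*_w$ for $c\in k$. Second, every derivation of $T$ is a
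derivation of each $*_x$ (take for $w$ the image of $x$). So $T*_xT$ is an ideal,
and it is all of $T$ if $Q_x^2\neq0$.

The following remark will be used twice. Let $G(x,y)=\sum x_i^3G_i(y)$ in
coordinates, where the $G_i$ are homogeneous quadratic. Then
\begin{equation}\label{eq:diag}
G(x,x)=0\text{ for all }x\quad\Longrightarrow\quad G=0,
\end{equation}
because a monomial of degree $5$ has at most one exponent $\geq3$.

With $x$ still fixed, consider the multilinear functions of $a,b,c,e\in T$
\[
f_{ab}=[ab(c\cdot e)],\qquad r_a=a\cdot[bce],
\]
and those obtained by permuting the letters. Let $\alpha,\beta,\gamma,\epsilon$
be the commuting operators that substitute $Qa,Qb,Qc,Qe$ for $a,b,c,e$
respectively. Computing $(a\cdot b)\cdot(c\cdot e)$ and
$a\cdot(b\cdot(c\cdot e))$ in two ways by \eqref{eq:dot}, and using \eqref{eq:m},
we get
\begin{subequations}
\begin{gather}
(\alpha+\beta)f_{ab}=(\gamma+\epsilon)f_{ce},\label{eq:f1}\\
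(\beta+\gamma+\epsilon)f_{ab}=(\gamma+\epsilon)r_a,\label{eq:f2}\\
r_a=f_{bc}+f_{be}+f_{ce},\qquad f_{ab}=f_{ce}+r_c+r_e.\label{eq:f3}
\end{gather}
\end{subequations}

\begin{lemma}\label{le:theta}
If $Q_x^2\neq0$ for some $x$, then $\Theta=0$.
\end{lemma}
\begin{proof}
\textbf{(i)} For any $x$, let $E=\Theta(a,b,c,e,x)$ and
$\sigma=\alpha+\beta+\gamma+\epsilon$. Here $P_1=f_{ab}+f_{ce}$, $P_2=P_1-E$ and
$P_3=P_1+E$. By \eqref{eq:f1}, $\sigma f_{ab}=(\gamma+\epsilon)P_1$, and
similarly for the other pairs. Hence
\[
\sigma r_a=(\alpha+\epsilon)P_3+(\alpha+\gamma)P_2+(\alpha+\beta)P_1
=(\beta+\gamma+\epsilon)P_1+(\epsilon-\gamma)E.
\]
Multiplying \eqref{eq:f2} by $\sigma$ now gives $(\epsilon^2-\gamma^2)E=0$. With
$e=c$, this says that $\Theta(x,c,x*_xc,a,b)=0$. So, by \eqref{eq:diag},
$\Theta(y,c,y*_xc,a,b)=0$ for all $x,y,a,b,c$.

\step{ii} Suppose $\Theta\neq0$. Then the space $\mathcal F$ of alternating
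$5$-linear forms $\omega$ on $T$ such that $\omega(y,c,y*_xc,.,.)=0$ for all
$x,y,c$ is nonzero. Writing $*$ for $*_x$, define
$\lambda^x_y\in\End(\Lambda^2T)$ by
\[
2\lambda^x_y(a\wedge b)=(y*a)\wedge b+a\wedge(y*b)+y\wedge(a*b).
\]
For $\omega\in\mathcal F$, let $\lambda^x_y\omega$ be obtained by applying this
map to the first two arguments. It vanishes when the second and third arguments
agree, by the linearization in $y$ of the condition defining $\mathcal F$. So it
is alternating, and it can be computed from any pair of arguments. Using the last
two, we see that $\lambda^x_y\omega\in\mathcal F$. Using two disjoint pairs, we
see that all the operators $\lambda^x_y$ commute on $\mathcal F$.

Let $\omega$ be a common eigenvector, with $\lambda^x_y\omega=\chi_x(y)\omega$.
Then $\chi_x\in T^*$, and $\chi_{cx+w}=c^3\chi_x+\chi_w$. The definition gives
\[
\omega(y*a,\dots)=(\lambda^x_y\omega)(a,\dots)-(\lambda^x_a\omega)(y,\dots).
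\]
So the span $Y$ of the linear forms $\omega(.,a_2,\dots,a_5)$, which has
dimension $\geq5$, satisfies
\begin{equation}\label{eq:ell}
\ell\circ *_x=\chi_x\wedge\ell\qquad\text{for all }\ell\in Y,\ x\in T.
\end{equation}

\step{iii} Fix $x$, and put $\chi=\chi_x$, $\psi=\chi Q$ and
$Y_0=\{\ell\in Y:\ell(x)=0\}$. For $\ell\in Y_0$, \eqref{eq:ell} gives
$\ell Q^2=\chi(x)\ell$. Since $Q$ is a derivation of $*$,
\begin{align*}
\ell Q\circ *&=\psi\wedge\ell+\chi\wedge\ell Q,\\
\ell Q^2\circ *&=\psi Q\wedge\ell+2\psi\wedge\ell Q+\chi\wedge\ell Q^2.
\end{align*}
The second equation reduces to $\psi Q\wedge\ell=\psi\wedge\ell Q$. Suppose
$\psi\neq0$. Then $\psi\wedge\psi Q\wedge\ell=0$ on $Y_0$, which has dimension
$\geq4$, so $\psi Q=\nu\psi$ for some $\nu\in k$. Hence
$\ell Q-\nu\ell\in k\psi$, and $\ell Q=\nu\ell$ on a subspace of dimension
$\geq3$. On this subspace the first equation gives $\psi\wedge\ell=0$, which is
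absurd.

Thus $\chi_xQ_x=0$ for all $x$, and $\chi_xQ_y=0$ for all $x,y$ by
\eqref{eq:diag}. As $[TTT]=T$, every $\chi_x$ is zero. By \eqref{eq:ell}, $Y$
annihilates every $T*_xT$. But one of these spaces is $T$, a contradiction.
\end{proof}

Define $M_{a,b}\in\End(\frs)$ by $M_{a,b}D=d_{Da,b}-d_{a,Db}$. It is alternating
in $a,b$, and the symmetry of the triple product gives
\begin{equation}\label{eq:cyc}
M_{a,b}d_{c,e}+M_{b,c}d_{a,e}+M_{c,a}d_{b,e}=0.
\end{equation}

\begin{lemma}\label{le:commute}
If $\Theta=0$, the operators $M_{a,b}$ commute.
\end{lemma}
\begin{proof}
\textbf{(i)} The element $(M_{a,b}d_{c,e})z=[bz[ace]]-[az[bce]]$ is symmetric in
$c,e,z$, because interchanging $e$ and $z$ changes it by a value of $\Theta$. In
particular, $g_a=(M_{a,x}d_{c,e})b=r_b-f_{ab}$ is symmetric in $b,c,e$. Define
$g_b,g_c,g_e$ likewise. By \eqref{eq:f3}, $f_{ab}=g_c+g_e$. Since
$r_a=g_b+f_{ab}$, \eqref{eq:f2} becomes
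\[
(\beta g_c-\gamma g_b)+(\beta g_e-\epsilon g_b)=0.
\]
So any two of the three expressions $\beta g_a-\alpha g_b$,
$\beta g_c-\gamma g_b$, $\beta g_e-\epsilon g_b$ have sum zero, and they all
vanish. That is, $M_{a,x}d_{Qb,c}=M_{b,x}d_{Qa,c}$. By \eqref{eq:dot},
$M_{b,x}d_{x,c}=d_{x,b\cdot c}-d_{b,Qc}=d_{Qb,c}$. Therefore
\begin{equation}\label{eq:xxx}
[M_{a,x},M_{b,x}]d_{x,c}=0\qquad\text{for all }x,a,b,c.
\end{equation}

\step{ii} Fix $e$ and put $\Gamma(ab,yz;c)=[M_{a,b},M_{y,z}]d_{c,e}$. Its cyclic
sum over $y,z,c$ is zero. For $M_{a,b}M_{y,z}d_{c,e}$ this follows from
\eqref{eq:cyc}. For the other product, write $N(c,e,w)=(M_{a,b}d_{c,e})w$. Then
\[
(M_{y,z}M_{a,b}d_{c,e})w=[zwN(c,e,y)]-[ywN(c,e,z)],
\]
whose cyclic sum is zero because $N$ is symmetric. By skew-symmetry of the
commutator, the cyclic sum of $\Gamma$ over $a,b,c$ is zero too.

Put $G(a,b;w)=\Gamma(ax,bx;w)$. Linearizing \eqref{eq:xxx} in $x$ and using the
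cyclic identities,
\begin{align*}
0&=\Gamma(aw,bx;x)+\Gamma(ax,bw;x)+G(a,b;w)\\
&=3G(a,b;w)-G(w,b;a)-G(a,w;b).
\end{align*}
So $G(a,w;b)$ is symmetric in $a,b$ and alternating in $a,w$, and hence zero.
Thus $[M_{a,x},M_{b,x}]=0$ for all $x$. It follows that $[M_{a,b},M_{y,z}]$ is
alternating in its four arguments. Interchanging the two pairs is an even
permutation that changes its sign, so it vanishes.
\end{proof}

\begin{proposition}\label{pr:exist}
If $Q_x^2\neq0$ for some $x$, then $T$ has an inner linear form.
\end{proposition}
\begin{proof}
Note that $\dim T\geq3$, since $T=T*_xT$. By Lemmas \ref{le:theta} and
\ref{le:commute}, there is $0\neq\xi\in\frs^*$ with $\xi M_{a,b}=w(a,b)\xi$ for
an alternating form $w$. The nonzero symmetric form $B(a,b)=\xi(d_{a,b})$
satisfies
\begin{equation}\label{eq:B}
B([ace],b)-B(a,[bce])=w(a,b)B(c,e),
\end{equation}
and $w\wedge B(.,e)=0$ for all $e$, by \eqref{eq:cyc}.

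Suppose that $B$ has rank $\geq2$. Then $w$ is a multiple of
$B(.,e)\wedge B(.,e')$ whenever these two linear forms are independent. So
\eqref{eq:B} shows that the radical of $B$ is an ideal. Hence $B$ is
nondegenerate, its rank is $\geq3$, and $w=0$. Now $B([ace],b)$ is symmetric in
its four arguments. Applying $\xi$ to $[d_{a,b},d_{c,e}]+[d_{c,e},d_{a,b}]=0$
gives $4B([ace],b)=0$, so $[TTT]=0$, a contradiction.

Therefore $B(a,b)=\phi(a)\phi(b)$ for a linear form $\phi\neq0$. Taking
$\phi(a)=\phi(c)=0$ and $\phi(b)=1$ in \eqref{eq:B} gives $\phi([ace])=0$.
\end{proof}

This completes the proof of Theorem \ref{th:null}.

\section{Lie superalgebras and triple systems}\label{se:super}

\begin{corollary}
Let $\frg$ be a simple Lie superalgebra over an algebraically closed field of
characteristic $p\geq3$. Assume that $\frg_{\bar0}=\frsp(V)\oplus\frs$, a direct
sum of ideals, and that $\frg_{\bar1}=V\otimes T$ for an $\frs$-module $T$ of
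dimension $\geq2$. Then $\frg$ is isomorphic to one of the superalgebras in the
last column of Table \ref{ta}.
\end{corollary}
\begin{proof}
By \cite[Theorem 4.5]{Eld06}, the bracket of odd elements is given by a symmetric
bilinear form on $T$ and a map $\Lambda^2T\to\frs$, and $T$ is an orthogonal
triple system if the form is nonzero. It is nonzero, as otherwise
$\frs\oplus\frg_{\bar1}$ would be a proper ideal. By simplicity, $\frs$ acts
faithfully on $T$ and $\frg_{\bar0}=[\frg_{\bar1},\frg_{\bar1}]$. So
$\frg=\frg(T)$ as in \eqref{eq:g}, and $T$ is simple by the same theorem. Now
Theorem \ref{th:OTS} applies.
\end{proof}

\begin{corollary}
Over an algebraically closed field of characteristic $3$, the superalgebras
\eqref{eq:gt} of the simple null symplectic triple systems are exactly the
superalgebras $W(1;n)\oplus\cO_n'$, $n\geq1$, of dimension $3^n+(3^n-1)$. Here
$W(1;n)=\cO_n\partial$ is the Zassenhaus algebra, $[u\partial,f]=(uf)'$ and
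$[f,g]=fg\partial$.
\end{corollary}
\begin{proof}
In Example \ref{ex:On}, $\inder(\cO_n')$ consists of the $D_u$ with $u\in\cO_n$,
and $u\partial\mapsto D_u$ is an injective homomorphism. Apply Theorem
\ref{th:null}.
\end{proof}

Together with the case of a nonzero form, treated in \cite[Section 3]{Eld06},
this lists all the simple Lie superalgebras given by \eqref{eq:gt}.

\begin{remark}\label{re:known}
The superalgebras $W(1;n)\oplus\cO_n'$ are not new. Smet \cite{Smet} identifies
them with the derived contact superalgebras $K(1,1;n)^{(1)}$, and traces the
model back to Skryabin's construction of the Frank algebras. Also, the Lie
algebra $\inder(\cO_n')\oplus(V\otimes\cO_n')$ is the Hamiltonian algebra
$H(2;(1,n))^{(2)}$. With a new variable $y$ such that $y^3=0$, and a symplectic
basis $\{v,w\}$ of $V$, an isomorphism onto the Poisson model is given by
$v\otimes f'\mapsto f$, $D_u\mapsto yu$ and $w\otimes f\mapsto y^2f$. The action
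of $\frsp(V)$ accounts for the copy of $\frsl_2$ among its outer derivations
found by Burde, Moens and P\'aez-Guill\'an \cite{BMP}.
\end{remark}

\begin{thebibliography}{BMPG22}

\bibitem[BGL09]{BGL}
S.~Bouarroudj, P.~Grozman and D.~Leites, \emph{Classification of finite
dimensional modular Lie superalgebras with indecomposable Cartan matrix}, SIGMA
\textbf{5} (2009), Paper 060.

\bibitem[BMPG22]{BMP}
D.~Burde, W.~Moens and P.~P\'aez-Guill\'an, \emph{Counterexamples to the
Zassenhaus conjecture on simple modular Lie algebras}, arXiv:2209.14822.

\bibitem[Bou05]{Bou}
N.~Bourbaki, \emph{Lie groups and Lie algebras. Chapters 7--9}, Springer, Berlin,
2005.

\bibitem[Bro84]{Brown}
G.~Brown, \emph{Freudenthal triple systems of characteristic three}, Algebras
Groups Geom. \textbf{1} (1984), 399--441.

\bibitem[EKO03]{EKO}
A.~Elduque, N.~Kamiya and S.~Okubo, \emph{Simple $(-1,-1)$ balanced Freudenthal
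Kantor triple systems}, Glasg. Math. J. \textbf{45} (2003), 353--372.

\bibitem[Eld06]{Eld06}
A.~Elduque, \emph{New simple Lie superalgebras in characteristic $3$}, J. Algebra
\textbf{296} (2006), 196--233; arXiv:math/0412395.

\bibitem[Eld09]{Eld09}
A.~Elduque, \emph{Models of some simple modular Lie superalgebras}, Pacific J.
Math. \textbf{240} (2009), 49--83.

\bibitem[Jac62]{Jac}
N.~Jacobson, \emph{Lie algebras}, Interscience, New York, 1962.

\bibitem[Poj03]{Poj}
A.~P. Pojidaev, \emph{Solvability of finite-dimensional $n$-ary commutative
Leibniz algebras of characteristic $0$}, Comm. Algebra \textbf{31} (2003),
197--215.

\bibitem[Ser96]{Ser}
V.~Serganova, \emph{On generalizations of root systems}, Comm. Algebra
\textbf{24} (1996), 4281--4299.

\bibitem[Sme26]{Smet}
M.~Smet, \emph{Semisimplifying Frank Lie algebras}, arXiv:2602.15577.

\bibitem[Wil71]{Wil}
R.~L. Wilson, \emph{Classification of generalized Witt algebras over
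algebraically closed fields}, Trans. Amer. Math. Soc. \textbf{153} (1971),
191--210.

\end{thebibliography}

\end{document}
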